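\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Av}{\mathbb{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\epsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[A Liouville Property without Isotropy]{A Liouville Property for Diffusions in Random Environment in Every Dimension and without Isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a uniformly elliptic diffusion in a stationary random environment with a finite range of dependence and a small drift. We prove that, almost surely, its strictly sub-linear harmonic functions and its bounded, ancient solutions are constant. This was known for small, isotropic perturbations of Brownian motion in dimension at least three. Here the dimension is arbitrary, no symmetry is assumed, the drift need not be centered, and the diffusion matrix need not be close to a constant. In the plane, for a small non-degenerate isotropic drift, even the harmonic functions of linear growth are constant.
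\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the entire solutions of
\begin{equation}\label{i_eq}
Lu:=\tfrac12\tr(A(x,\omega)D^2u)-b(x,\omega)\cdot Du=0\quad\text{on }\R^d.
\end{equation}
The coefficients are stationary, bounded and Lipschitz, they have range of dependence $R_0$, and $\nu^{-1}I\le A\le\nu I$. These assumptions are collected in (\ref{steady}). A function $u$ is \emph{strictly sub-linear} if $u(x)/\abs{x}\to0$ as $\abs{x}\to\infty$. Our main result is the following.

\begin{thm}\label{i_main}
Assume (\ref{steady}) and let $d\ge1$. There is $\eta=\eta(d,\nu,R_0)>0$ such that, if $\abs{b}\le\eta$, then almost surely every strictly sub-linear solution of (\ref{i_eq}) is constant.
\end{thm}

Fehrman \cite{F} obtained this conclusion under three further hypotheses: $d\ge3$, isotropy of the law, and smallness of $A-I$. (He considers functions invariant under the semigroup, and these solve (\ref{i_eq}) by interior regularity.) Theorem \ref{i_main} removes all three. In particular it covers the critical dimension two and environments with a non-zero effective drift. The example of the Laplacian shows that the growth condition is optimal.

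We do not know whether the smallness of $b$ can also be removed. It is used only to verify a finite-volume condition. For $\abs{\beta}\le1$ let
\begin{equation}\label{i_ref}
\cL_\beta=\tfrac12\tr\big((I-\beta\otimes\beta)D^2\big)+\beta\cdot D.
\end{equation}
We say that $\mathrm H(\ep_*)$ holds if, after some linear change of variables, the range of dependence is at most one and there is $\abs{\beta}\le1$ for which the following event has probability at least $1-\ep_*$: every solution of $Lu=0$ in $B_{1/4}$ with $\abs{u}\le1$ differs on $B_{1/8}$ by at most $\ep_*$ from a smooth solution of $\cL_\beta h=0$.

\begin{thm}\label{i_crit}
Assume (\ref{steady}) and let $d\ge2$. There is $\ep_*=\ep_*(d)>0$ such that, if $\mathrm H(\ep_*)$ holds, then almost surely every strictly sub-linear solution of (\ref{i_eq}) is constant.
\end{thm}

In the plane, disorder can push the Liouville property past linear growth. In the next theorem there are, in particular, no harmonic coordinates with a sub-linear corrector.

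\begin{thm}\label{i_plane}
Let $d=2$, $A=I$ and $b=\eta b_0$, where $(I,b_0)$ satisfies (\ref{steady}). Suppose that the law of the vector field $b_0$ is invariant under the symmetries of the square, and that $\int\E[b_0(0)\cdot b_0(x)]\,dx>0$. If $\eta>0$ is small enough, depending on this law, then almost surely every solution of (\ref{i_eq}) satisfying, for some $k<\infty$,
$$u(x)=O\Big(\abs{x}\exp\big(k\sqrt{\log\log\abs{x}}\big)\Big)\quad\text{as }\abs{x}\to\infty$$
is constant.
\end{thm}

The second theorem of \cite{F} extends in the same way as the first.

\begin{thm}\label{i_ancient}
Under the hypotheses of Theorem \ref{i_main} or \ref{i_crit}, almost surely every bounded solution of $w_t=Lw$ on $\R^d\times(-\infty,0)$ is constant.
\end{thm}

The proof in \cite{F} combines the entropy method of Benjamini, Duminil-Copin, Kozma and Yadin \cite{BDKY} with the invariant measure of \cite{F1} and the estimates of Sznitman and Zeitouni \cite{SZ}, whose discrete predecessor is Bricmont and Kupiainen \cite{BK}. Those estimates require isotropy and $d\ge3$, so we give a different renormalization. It propagates an approximate mean value property of solutions. Sweeping the error in this property onto a sphere turns it into an exact local identity, whose random part is small in total variation and can therefore be iterated.

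Several ideas come from elsewhere. The induction over growing scales that tolerates isolated bad regions is that of \cite{BK,SZ}. The use of exit distributions to ignore time is due to Bolthausen and Zeitouni \cite{BZ}; Baur and Bolthausen \cite{BB} extended it to reflection-invariant laws, also for $d\ge3$. The logarithmic decay of weak disorder in the plane was predicted by Luck \cite{Lu} and Fisher \cite{Fi}. Approximation by affine functions across scales goes back, in homogenization, to Avellaneda and Lin \cite{AL}. Viewing the gradient of a solution as a diffusion indexed by the scale follows Morfe, Otto and Wagner \cite{MOW}, who treat a critical divergence-free drift.

Section 2 introduces the identities which are propagated. Section 3 performs one change of scale, and Section 4 refines it in the plane. Section 5 shows that the iteration ends in one of three regimes. Theorems \ref{i_main}--\ref{i_plane} are proved in Section 6, and Theorem \ref{i_ancient} in Section 7.

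\section{Preliminaries}

\subsection{Notation}

We write $\norm{\cdot}_p$ for the norm of $L^p(\Omega)$, $\mathring X=X-\E X$, and $\norm{m}$ for the total variation of a measure $m$. A deterministic signed measure $\Theta$ is identified with its density, if it has one, and with the operator $\Theta f(x)=\int f(x+z)\,\Theta(dz)$. We set
$$[\Theta]=\Big(\int\abs{\Theta}(B_1(z))^2\,dz\Big)^{1/2}.$$
In Sections 2--4 constants depend only on $d$ and on an exponent $p$, which is fixed in terms of $d$ in (\ref{constants}). We assume $d\ge2$ until the end of Section 6.

\subsection{The Random Environment}

We take $\Omega$ to be the canonical space of coefficient fields. Our standing assumption is that
\begin{equation}\label{steady}
\begin{gathered}
(A,b)\text{ is stationary, uniformly bounded and uniformly Lipschitz},\quad \nu^{-1}I\le A\le\nu I,\\
\text{and its restrictions to any two sets at distance at least }R_0\text{ are independent.}
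\end{gathered}
\end{equation}
This implies ergodicity, and it is preserved, with other constants, by linear changes of variables. All sigma algebras are completed, so that the suprema below are measurable. A \emph{solution} is a $C^2$ function with $Lu=0$. From now on we use variables in which $R_0\le1$.

A random field $f$ is \emph{local} if $f(x)$ is determined by the coefficients in $\overline B_1(x)$. Rosenthal's inequality states that independent centered variables satisfy, for $p\ge2$,
$$\Big\|\sum X_i\Big\|_p\le C\Big(\sum\norm{X_i}_2^2\Big)^{1/2}+C\Big(\sum\norm{X_i}_p^p\Big)^{1/p}.$$
Splitting the unit cubes into finitely many independent families, we deduce for centered local $f$ that
\begin{equation}\label{conc}
\norm{\Theta f(x)}_p\le C[\Theta]\sup_y\norm{f(y)}_p.
\end{equation}

A \emph{kernel of range $\rho$} is a stationary family of random signed measures $S(x,\cdot)$, supported in $\overline B_\rho(x)$ and determined by the coefficients there. It acts by $Sf(x)=\int f(y)\,S(x,dy)$.

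For a signed measure $m$ supported in an ellipsoid $O$, let $m\Pi_O$ be the exit distribution from $O$ of the diffusion started with $m$. It is determined by $m$ and the coefficients in $\overline O$, and it has the same integral as $m$ against every solution. By the maximum principle,
\begin{equation}\label{sweep}
\norm{m\Pi_O}=\sup\Big\{\int u\,dm\;:\;u\in C(\overline O)\text{ is a solution in }O,\ \abs{u}\le1\Big\}\le\norm{m}.
\end{equation}

\subsection{The Constant Coefficient Operators}

The family (\ref{i_ref}) joins the Laplacian to the heat operator and is closed under rescaling. Indeed, let $\abs{\beta}\le1$, $N\ge2$ and $\ell=\sqrt N$. Let $M=M_N$ multiply $\beta^\perp$ by $\ell$ and multiply $\beta$ by $\ell(1+(N-1)\abs{\beta}^2)^{1/2}$. In the \emph{rescaled variables} $M^{-1}x$ the operator $N\cL_\beta$ becomes $\cL_{\beta^*}$, where $\beta^*=NM^{-1}\beta$. With $E=E_N=MB_1$ and $k\ge1$,
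\begin{equation}\label{geom}
B_\ell\subset E\subset B_N,\qquad \sqrt k\,E_N\subset E_{kN},\qquad \abs{\beta^*}\ge2^{-1/2}\min\{1,\ell\abs{\beta}\}.
\end{equation}

Let $Z_t$ be the process generated by $\cL_\beta$ and started at zero. Fix smooth functions $\zeta$ and $\chi$ with values in $[0,1]$ and equal to one near zero, with $\zeta$ supported in $[0,1]$ and $\chi$ radial and supported in $B_{1/100}$. Define
$$\Gamma_\beta(dz)=\chi(z)\int_0^\infty\zeta(t)P(Z_t\in dz)\,dt,\qquad K_\beta=1+\cL_\beta\Gamma_\beta.$$
Let $\Gamma$ and $K$ be the images of $N\Gamma_{\beta^*}$ and $K_{\beta^*}$ under $M$, and put
$$\Theta_1=\Gamma,\qquad\Theta_2=NK,\qquad F_i=-\cL_\beta\Theta_i.$$
Thus $F_1=1-K$, the $F_i$ have mass zero, and all of these measures are supported in $E/100$.

\begin{prop}\label{p_par}
The measure $K_\beta$ has mass one and a smooth density, whose derivatives are bounded uniformly in $\abs{\beta}\le1$. Moreover,
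$$\norm{F_i}\le C,\qquad\norm{\Theta_i}\le CN,\qquad\sup_z\abs{\Theta_i}(B_1(z))\le C\log N,\qquad[\Theta_i]^2\le CN.$$
If $d\ge3$ or $\abs{\beta}\ge N^{-1/4}$, then $[\Theta_i]^2\le CN^{3/4}$.
\end{prop}

\begin{proof}
The symbol $s(\xi)=\frac12(\abs{\xi}^2-(\beta\cdot\xi)^2)-i\beta\cdot\xi$ of $-\cL_\beta$ satisfies $1+\abs{s}\ge\abs{\xi}$, $\abs{Ds}\le C(1+\abs{s})^{1/2}$ and $\abs{D^2s}\le C$. The measure $\Gamma^\zeta=\int\zeta(t)P(Z_t\in\cdot)\,dt$ has symbol $f(s(\xi))$, where $f(s)=\int\zeta(t)e^{-ts}dt$. On $\operatorname{Re}s\ge0$ we have $\abs{f^{(j)}(s)}\le C_j(1+\abs{s})^{-1-j}$, and $1-sf(s)$ decays faster than any power. Hence $\abs{D^j(f\circ s)}\le C_j(1+\abs{\xi})^{-1-j/2}$. So $\Gamma^\zeta$ is smooth away from the origin and $1+\cL_\beta\Gamma^\zeta$ is smooth, both uniformly in $\beta$. The assertions on $K_\beta$, $\norm{F_i}$ and $\norm{\Theta_i}$ follow.

The density of $\Theta_2$ is at most $CN/\det M$, and $\det M\ge\ell^d\max\{1,\ell\abs{\beta}\}$. This gives the remaining bounds for $i=2$. For $i=1$, note that $0\le\Gamma\le C\int_0^\infty e^{-t/N}P(Z_t\in\cdot)\,dt$, and majorize ${\bf1}_{B_1}$ by a Schwartz function with Fourier transform supported in $B_1$. With $m(\xi)=(N^{-1}+\abs{\xi}^2+\abs{\beta\cdot\xi})^{-1}$ we obtain
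$$\Gamma(B_1(z))\le C\int_{B_1}m\le C\log N,\qquad[\Gamma]^2\le C\int_{B_1}m^2.$$
The last integral is at most $C\ell$ if $d\ge3$, and at most $C\min\{N,\ell/\abs{\beta}\}$ if $d=2$.
\end{proof}

\subsection{Representations of Solutions}

A \emph{representation of size $\ep$} consists of a vector $\abs{\beta}\le1$, a smooth density $\varphi$ of mass one supported in $B_{1/2}$ with $\norm{\varphi}_{C^1}\le C$, and two kernels $S_1,S_2$ of range one, with three properties. First, for every $x$ and every solution $u$ in a neighborhood of $\overline B_1(x)$,
\begin{equation}\label{rep}
u(x)=\varphi u(x)+S_1u(x),\qquad-\cL_\beta\varphi u(x)=S_2u(x).
\end{equation}
In particular $S_i1=0$. Second,
\begin{equation}\label{size}
e(x):=\norm{S_1(x,\cdot)}+\norm{S_2(x,\cdot)}\quad\text{satisfies}\quad\big\|\sup_{B_1}e\big\|_p\le\ep.
\end{equation}
Third, for some $0\le c\le\ep$ and all polynomials $q$ of degree at most two,
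\begin{equation}\label{center}
\E S_2q=-c\,(\beta\cdot D)^2q.
\end{equation}
The last property can always be arranged.

\begin{prop}\label{p_center}
Let $\tilde S_1,\tilde S_2$ be kernels of range $3/4$ which satisfy (\ref{rep}) with $\varphi=K_\beta$, for solutions near $\overline B_{3/4}(x)$. Suppose that (\ref{size}) holds on $B_2$ with a small bound $\tilde\ep$. Define $\bar\beta$ and the symmetric matrix $\bar a$ by
$$\E\tilde S_2q(0)=\bar\beta\cdot Dq(0)+\tfrac12\tr(\bar aD^2q)\quad\text{for }\deg q\le2.$$
There is a symmetric matrix $J$ with
$$\abs{J-I}\le C\big(\abs{\bar a}+\abs{\bar\beta}(\abs{\beta}+\abs{\bar\beta})\big)\le C\tilde\ep$$
such that, after adding a deterministic kernel to $\tilde S_2$ and passing to the variables $J^{-1}x$, we have a representation of size $C\tilde\ep$ with vector $J^{-1}(\beta+\bar\beta)$.
\end{prop}

\begin{proof}
The first moment of $K_\beta$ is $m=\norm{\Gamma_\beta}\beta$. Put $\tilde\beta=\beta+\bar\beta$ and $\tilde a=\bar a-\bar\beta\otimes m-m\otimes\bar\beta$. Let $c$ be the operator norm of $\tilde a$, and let
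$$a=I-\beta\otimes\beta+\tilde a+2c\,\tilde\beta\otimes\tilde\beta,\qquad\tilde\cL=\tfrac12\tr(aD^2)+\tilde\beta\cdot D.$$
Since $I-\beta\otimes\beta+\tilde\beta\otimes\tilde\beta\ge I/2$, we have $a\ge(1-2c)(I-\beta\otimes\beta)\ge0$. The kernel $\tilde S_2-(\tilde\cL-\cL_\beta)K_\beta$ satisfies (\ref{rep}) for $\tilde\cL$, and its mean on quadratic polynomials is $-c(\tilde\beta\cdot D)^2$. The matrix $J=(a+\tilde\beta\otimes\tilde\beta)^{1/2}$ transforms $\tilde\cL$ into $\cL_{J^{-1}\tilde\beta}$.
\end{proof}

\begin{prop}\label{p_start}
Assume (\ref{steady}) and $\mathrm H(\ep_*)$ with $\ep_*$ small. After a linear change of variables there is a representation of size $C\ep_*^{1/p}$.
\end{prop}

\begin{proof}
Let $\tilde S_1(x,\cdot)$ and $\tilde S_2(x,\cdot)$ be obtained by applying $\Pi_{B_{1/2}(x)}$ to $(1-K_\beta)(x,\cdot)$ and $-\cL_\beta K_\beta(x,\cdot)$. The two operators annihilate solutions of $\cL_\beta h=0$. By (\ref{sweep}), the norms of the $\tilde S_i(x,\cdot)$ are always at most $C$, and they are at most $C\ep_*$ for all $x\in B_{1/10}$ on the event in $\mathrm H(\ep_*)$. Cover $B_2$ by translates of $B_{1/10}$ and apply Proposition \ref{p_center}.
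\end{proof}

\section{The Change of Scale}

In this section we fix a representation and construct a new one on the scale of $E$. We begin with a deterministic estimate showing that a single bad region is harmless.

\begin{prop}\label{r_osc}
There are $c,\alpha>0$, depending only on $d$, with the following property. If $u$ is a solution in $z+E/4$, and $e\le c/N$ on $(z+E/4)\setminus B_{10}(z)$, with $N\ge C$, then
$$\osc_{B_{11}(z)}u\le CN^{-\alpha}\osc_{z+E/4}u.$$
\end{prop}

\begin{proof}
We claim that, for $c$ small and all $\abs{\beta'}\le1$, a smooth function with $-c\le w\le1+c$ and $\abs{\cL_{\beta'}w}\le c$ on $B_9\setminus\overline B_{1/2}$ satisfies $\osc_{\partial B_1}w\le1-3c$. Otherwise let $c\to0$, and use $w=K_{\beta'}w-\Gamma_{\beta'}\cL_{\beta'}w$ to extract a uniform limit on $\{2/3\le\abs{x}\le8\}$. The limit is smooth, solves $\cL_{\beta'}w=0$ for some $\beta'$, has values in $[0,1]$, and attains both $0$ and $1$ on $\partial B_1$. Write $\beta'=\abs{\beta'}v$ with $\abs{v}=1$. From any point of $\partial B_1$ the process $Z$ reaches any neighborhood of $5v$ inside the annulus with positive probability. This is also true for $\abs{\beta'}=1$, since then $Z\cdot v$ increases at unit speed and the other $d-1\ge1$ coordinates are Brownian. As $w(Z)$ is a martingale, $w(5v)$ equals both $0$ and $1$. This proves the claim.

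Now let $z=0$ and $400\le t\le N/1600$, and normalize $u$ so that $0\le u\le1$ on $E_{100t}$. By (\ref{geom}) and (\ref{rep}), the claim applies to $w=(\varphi u)(M_t\,\cdot)$, which differs from $u(M_t\,\cdot)$ by at most $c$ on the annulus. The maximum principle therefore gives
$$\osc_{E_t}u=\osc_{\partial E_t}u\le(1-c)\osc_{E_{100t}}u.$$
Iterating this inequality completes the proof.
\end{proof}

The symbol $N^{O(1)}$ denotes a power of $N$ whose exponent is an absolute constant. Finitely many such powers occur in the paper. We fix $\theta>0$ so small that each of them is at most $\ep^{-1/100}$ when $N=\ep^{-\theta}$, and we set
\begin{equation}\label{constants}
\gamma=\min\{\alpha/4,1/100\},\qquad\sigma=\gamma\theta,\qquad p=100d/\sigma,\qquad N=\ep^{-\theta}.
\end{equation}
Thus $N^{-\gamma}=\ep^\sigma$. The size $\ep$ is always smaller than a constant depending only on $d$.

Define
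$$T_i=\Theta_iS_2+F_iS_1,\qquad T=T_1,\qquad P_i=T_i(1+T+T^2)K.$$
Applying $F_i$ to the first identity in (\ref{rep}) and using the second, we find that solutions satisfy
\begin{equation}\label{r_id}
F_iu=T_iu,\qquad u=Ku+Tu,\qquad F_iu=P_iu+T_iT^3u.
\end{equation}
The measure $T_i(x,\cdot)$ is supported in $x+E/50$, and its norm is at most $CN\sup_{x+E/100}e$. With $\delta=\ep^{1/4}$, we define
\begin{equation}\label{r_new}
\tilde S_i(x,\cdot)=\begin{cases}P_i(x,\cdot)+T_iT^3(x,\cdot)\Pi_{x+E/2}&\text{if }\sup_{x+E/2}e\le\delta,\\ F_i(x,\cdot)\Pi_{x+E/2}&\text{otherwise.}\end{cases}
\end{equation}
In both cases $\tilde S_iu=F_iu$ for solutions. In the rescaled variables, these are kernels of range $3/4$ satisfying (\ref{rep}) with $\beta^*$ and $K_{\beta^*}$. We now estimate them, so that Proposition \ref{p_center} can be applied.

\begin{prop}\label{r_nonlin}
There is a random variable $Y$ with $\norm{Y}_p\le N^{-2\gamma}\ep$ such that, for every $x\in2E$, the measure $\tilde S_i(x,\cdot)$ is within distance $Y$ either of $T_iK(x,\cdot)$ or of zero. Furthermore,
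\begin{equation}\label{r_rem}
\Big\|\sup_{x\in2E}\norm{(\tilde S_i-P_i)(x,\cdot)}\Big\|_8\le N^{O(1)}\ep^4.
\end{equation}
\end{prop}

\begin{proof}
Let $e^*=\sup_{3E}e$ and $H=\sup\{e(y)e(z):y,z\in3E,\ \abs{y-z}\ge10\}$. Covering $3E$ by $CN^d$ unit balls and using independence,
$$\norm{e^*}_p\le CN^{d/p}\ep,\qquad\norm{H}_p\le CN^{2d/p}\ep^2.$$
In the first case of (\ref{r_new}), $\norm{(\tilde S_i-T_iK)(x,\cdot)}\le CN^2\delta e^*$.

In the second case choose $z\in x+E/2$ with $e(z)>\delta$. If $H>\delta^2$, then $\norm{\tilde S_i(x,\cdot)}\le C\le CH/\delta^2$. If $H\le\delta^2$, then $e\le H/\delta\le\delta$ on $3E\setminus B_{10}(z)$. Let $\abs{u}\le1$ be a solution in $x+E/2$, and consider $F_iu(x)=\Theta_iS_2u(x)+F_iS_1u(x)$. The points outside $B_{10}(z)$ contribute at most $CNH/\delta$. The points of $B_{10}(z)$ contribute only if this ball meets $x+E/100$. Then $z+E/4\subset x+E/2$, and Proposition \ref{r_osc} gives $\abs{S_ju}\le CN^{-\alpha}e^*$ on $B_{10}(z)$. By (\ref{sweep}) and Proposition \ref{p_par}, we may take
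$$Y=C\big(N^2\delta e^*+\delta^{-2}H+N^{-\alpha}(\log N)e^*\big),$$
which has the required norm.

Finally, $\norm{(\tilde S_i-P_i)(x,\cdot)}$ is at most $C(Ne^*)^4$ in the first case, and at most $C(1+Ne^*)^3\le CN^3(e^*/\delta)^6$ in the second. This gives (\ref{r_rem}).
\end{proof}

Call a deterministic function $h$ \emph{slow} if $\abs{D^jh}\le C\ell^{-j}$ for $j=1,2,3$ and $\abs{(\beta\cdot D)^2h}\le CN^{-2}$. The functions $h_w(y)=K_{\beta^*}(w-M^{-1}y)$ are slow. In the rescaled variables, $T_iK(x,\cdot)$ has the density $w\mapsto T_ih_w(x)$, so that
\begin{equation}\label{r_dens}
\norm{T_iK(x,\cdot)}=\int_{B_3}\abs{T_ih_w(x)}\,dw\quad\text{for }x\in2E.
\end{equation}

\begin{prop}\label{r_main}
The kernels (\ref{r_new}) yield, through Proposition \ref{p_center}, a representation in the variables $(MJ)^{-1}x$. It has size $N^\gamma\ep$, and it has size $N^{-\gamma}\ep$ if $d\ge3$ or $\abs{\beta}\ge N^{-1/4}$. Moreover $\abs{J-I}\le N^\gamma\ep$, and the new vector is $J^{-1}(\beta^*+\bar\beta)$ with $\abs{\bar\beta}\le N^{O(1)}\ep^2$.
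\end{prop}

\begin{proof}
If $f$ is a centered local field with $\abs{f}\le e+\ep$, then
\begin{equation}\label{r_sup}
\big\|\sup_{2E}\abs{\Theta_if}\big\|_p\le CN^{d/p}(1+[\Theta_i])\ep.
\end{equation}
Indeed, $\Theta_i=\Theta_iK_\beta+F_i\Gamma_\beta$. The second measure has bounded norm. For the first, apply (\ref{conc}) to $\Theta_iK_\beta f$ and its gradient, and use the Sobolev inequality on $CN^d$ unit balls.

If $h$ is slow, then $\abs{S_jh}\le Ce/\ell$, and Taylor's formula and (\ref{center}) give $\abs{\E S_2h}\le C\ep\ell^{-3}$. Hence
$$\big\|\sup_{2E}\abs{T_ih}\big\|_p\le CN^{d/p}\ell^{-1}(1+[\Theta_i])\ep.$$
The bounds on the size and on $J$ now follow from (\ref{r_dens}) and Propositions \ref{p_par} and \ref{r_nonlin}. If $q$ is affine, then $\E S_2Kq=0$ and $\E S_1Kq$ is constant, so $\E T_2Kq=0$. Thus only terms of order at least two in $S_1,S_2$, and the remainder (\ref{r_rem}), contribute to $\bar\beta$.
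\end{proof}

\section{The Control of the Drift in the Plane}

Proposition \ref{r_main} gives no contraction when $d=2$ and $\beta$ is small. Throughout this section we assume
\begin{equation}\label{critical}
d=2\quad\text{and}\quad\abs{\beta}\le\ep^{3/2},
\end{equation}
and we follow the covariance of the drift to fourth order in $\ep$. Primes refer to the new representation and tildes to the kernels (\ref{r_new}) in the rescaled variables.

For stationary fields with a finite range of dependence, let $\langle f,g\rangle=\int\Cov(f(0),g(x))\,dx$. This form is symmetric and non-negative, and convolving one argument with a measure multiplies it by the mass of that measure. Define the centered vector field $\mu$ by $\xi\cdot\mu=S_2(\xi\cdot x)$. For a unit vector $\xi$, put
$$f_j=\mathring S_j(\xi\cdot x),\qquad\ep_\xi=\big\|\sup_{B_1}(\abs{f_1}+\abs{f_2})\big\|_p,\qquad\xi\cdot\Sigma\xi=\langle f_2,f_2\rangle.$$
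Thus $f_2=\xi\cdot\mu$, $\ep_\xi\le C\ep$ and $0\le\Sigma\le C\ep^2I$.

By (\ref{critical}), $M=\ell(I+O(N\ep^3))$. From the Gaussian formula for $\Gamma_{\beta^*}$, the measures $\Theta_i$ and $F_i$ differ from their versions for $\beta=0$ by $N^{O(1)}\ep^{3/2}$ in norm. Passing to those versions changes a term of order $k$ in $S_1,S_2$ by $N^{O(1)}\ep^{k+3/2}$. We do so throughout, except in the leading term of Proposition \ref{d_var}, which is computed exactly. Then $K$ is radial, and with
$$G(z)=-\pi^{-1}\log\abs{z},\qquad\lambda=\pi^{-1}\log\ell,$$
we have $\Gamma=G-KG$ and, for $j=1,2,3$,
\begin{equation}\label{d_green}
\abs{D(KG)}\le C/\ell,\qquad\abs{D^j\Gamma(z)}\le C\abs{z}^{-j},\qquad\int_{\abs{z}>1}D\Gamma\otimes D\Gamma=\lambda I+O(1).
\end{equation}

The first estimate shows that the new size is governed by $\Sigma$.

\begin{prop}\label{d_lin}
Assume (\ref{critical}). The new representation has size $C(\abs{\Sigma}^{1/2}+N^{-2\gamma}\ep)$, and
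$$\ep'_\xi\le C\big((\xi\cdot\Sigma\xi)^{1/2}+N^{-2\gamma}\ep\big).$$
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{d_lin_1}
\Big\|\int\ell^{-1}\psi(y/\ell)f_2(y)\,dy\Big\|_p\le C\big((\xi\cdot\Sigma\xi)^{1/2}+\ell^{-1/4}\ep\big)\norm{\psi}_{H^{1/2}}.
\end{equation}
Tile the plane by squares of side $s=\sqrt\ell$, and replace $\psi(\cdot/\ell)$ by its average $\psi_k$ on the $k$-th square. By (\ref{conc}), this costs $C\ell^{-1/4}\ep\norm{\psi}_{H^{1/2}}$. The integral of $f_2$ over a square has variance at most $s^2(\xi\cdot\Sigma\xi+C\ep^2/s)$ and $L^p$ norm at most $Cs\ep$. The squares form four independent families, and
$$\sum\psi_k^2\le(\ell/s)^2\norm{\psi}_{L^2}^2,\qquad\Big(\sum\abs{\psi_k}^p\Big)^{1/p}\le(\ell/s)^{1/2}\norm{\psi}_{L^4}.$$
Rosenthal's inequality and the embedding $H^{1/2}\subset L^4$ give (\ref{d_lin_1}).

Let $h$ be slow. The field $S_2h-\mu\cdot Dh$ is bounded by $Ce/N$ and has mean $O(\ep\ell^{-3})$. By (\ref{r_sup}), the supremum of $\abs{T_ih-\Theta_i(\mu\cdot Dh)}$ over $2E$ has $L^p$ norm at most $CN^{d/p}\ep/\ell$. Next,
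$$\Theta_1(\mu\cdot Dh)(\ell x)=\int\ell^{-1}\psi_x(y/\ell)\cdot\mu(y)\,dy,\qquad\psi_x(y)=\Gamma_0(y-x)\,\ell Dh(\ell y),$$
and likewise for $\Theta_2$ with $K_0$. Since $\Gamma_0,K_0\in H^{3/4}$, the map $x\mapsto\psi_x$ is bounded and $\frac14$-H\"older with values in $H^{1/2}$. By (\ref{d_lin_1}) and Kolmogorov's criterion,
$$\big\|\sup_{2E}\abs{T_ih}\big\|_p\le C(\abs{\Sigma}^{1/2}+\ell^{-1/4}\ep).$$
For $h=\xi\cdot x/\ell$, the same holds with $\xi\cdot\Sigma\xi$ in place of $\abs{\Sigma}$. We conclude by (\ref{r_dens}) and Propositions \ref{r_nonlin} and \ref{p_center}.
\end{proof}

For the higher order terms, let $k_{i1}=S_i(1-K)$ and $k_{i2}=S_i\Gamma$, so that $S_iT=\sum_jk_{ij}S_j$. The measure $k_{ij}(x,\cdot)$ is determined by the coefficients in $\overline B_1(x)$, is supported in $B_\ell(x)$, and has mass zero. By (\ref{d_green}), its variation on $B_1(y)$ is at most $Ce(x)(1+\abs{x-y})^{-1}$. For $\abs{x-y}>10$ it has a density, and Taylor's formula and (\ref{center}) give
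\begin{equation}\label{d_k}
\begin{gathered}
k_{22}(x,y)=\mu(x)\cdot D\Gamma(x-y)+O(e(x)\abs{x-y}^{-2}),\qquad\abs{k_{12}(x,y)}\le Ce(x)\abs{x-y}^{-1},\\
\abs{k_{i1}(x,y)}\le Ce(x)\abs{x-y}^{-3},\qquad\abs{\E k_{2j}(x,y)}\le C\ep\abs{x-y}^{-3}.
\end{gathered}
\end{equation}

\begin{prop}\label{d_quad}
Assume (\ref{critical}). Let $g_1,g_2$ be centered local fields with $\norm{\sup_{B_1(x)}\abs{g_j}}_4\le\kappa$ for all $x$. Put
$$W=\sum_jk_{2j}g_j,\qquad W_0(x)=\int_{\abs{x-y}>10}\mu(x)\cdot D\Gamma(x-y)\,g_2(y)\,dy.$$
Then, for deterministic $\psi$,
\begin{equation}\label{d_quad_1}
\Var\int\psi\,(W-W_0)\le C\ep^2\kappa^2\norm{\psi}_{L^2}^2,\qquad\Var\int\psi\,W_0\le C\lambda\ep^2\kappa^2\norm{\psi}_{L^2}^2.
\end{equation}
Consequently, $\Var T_iTh(x)\le C\lambda\ep^4$ if $h$ is slow, and $\Var T_iTh(x)\le C\lambda\ep^2\ep_\xi^2$ if $h=\xi\cdot x/\ell$.
\end{prop}

\begin{proof}
The part of $W(x)$ coming from $\abs{x-y}\le10$ has a bounded range of dependence and $L^2$ norm at most $C\ep\kappa$. In the remaining part, write $k_{2j}=\E k_{2j}+\mathring k_{2j}$. The first term convolves $g_j$ with a function of $L^1$ norm at most $C\ep$. Both contributions obey the first bound in (\ref{d_quad_1}).

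What is left, and $W_0$ itself, are integrals of products $X(x,y)$ of a centered variable local at $x$ and a centered variable local at $y$, with $\abs{x-y}>10$. The expectation $\E[X(x,y)X(x',y')]$ vanishes unless $(x',y')$ is, coordinatewise, within distance three of $(x,y)$ or of $(y,x)$. Hence
$$\Var\iint\psi(x)X(x,y)\,dx\,dy\le C\iint\psi(x)^2\norm{X(x,y)}_2^2\,dx\,dy,$$
and (\ref{d_quad_1}) follows from (\ref{d_k}).

For the last assertion, split $Th=\E Th+\mathring Th$. The first part has gradient $O(\ep/N)$, because $\norm{D\Gamma}_{L^1}\le C\ell$, and it is constant if $h$ is linear. Its image under $T_i$ therefore has $L^2$ norm at most $C\ep^2$, and vanishes if $h$ is linear. For the second part take $g_j=\mathring S_jh$, with $\kappa=C\ep/\ell$ or $\kappa=\ep_\xi/\ell$. Apply (\ref{d_quad_1}) with $\psi$ a translate of $\Theta_i$, for which $\norm{\psi}_{L^2}\le C\ell$. The remaining term $F_i\sum_jk_{1j}g_j$ has $L^2$ norm at most $C\ell\ep\kappa$ by the triangle inequality.
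\end{proof}

\begin{prop}\label{d_var}
Assume (\ref{critical}) and let $q=\xi\cdot x$. Then
$$\xi\cdot\tilde\Sigma\xi=\xi\cdot\Sigma\xi+2\langle f_2,S_2Tq\rangle+\lambda\big(\tr\Sigma\;\xi\cdot\Sigma\xi-3\abs{\Sigma\xi}^2\big)+O\big(\sqrt\lambda\,\ep^2\ep_\xi^2+N^{O(1)}\ep^{9/2}\big).$$
\end{prop}

\begin{proof}
For any $\beta$, the function $Kq-q$ is constant, $K$ has mass one and $F_2$ has mass zero. Rescaling divides $\langle\cdot,\cdot\rangle$ by $\det M$. So (\ref{r_rem}) shows that $\xi\cdot\tilde\Sigma\xi=\langle F,F\rangle+O(N^{O(1)}\ep^5)$, where $F=f_2+S_2Tq+S_2T^2q$. It remains to compute the two terms of order four.

We have $S_2Tq=W$ with $g_j=f_j$. By (\ref{d_quad_1}), applied to indicators of large balls, $\langle W,W\rangle=\langle W_0,W_0\rangle+O(\sqrt\lambda\ep^2\ep_\xi^2)$. In $\langle W_0,W_0\rangle$ only the two pairings in the preceding proof contribute, and for each the expectation factorizes. Moving the argument of $D\Gamma$ by a bounded amount produces an integrable error. Since $D\Gamma$ is odd, (\ref{d_green}) yields
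\begin{equation}\label{d_var_1}
\langle W_0,W_0\rangle=\lambda\big(\tr\Sigma\;\xi\cdot\Sigma\xi-\abs{\Sigma\xi}^2\big)+O(\ep^2\ep_\xi^2).
\end{equation}

For the other term write $\partial X=\int\Cov(f_2(w),X)\,dw$. If $X$ is determined by a set of bounded diameter, then $\abs{\partial X}\le C\ep_\xi\norm{X}_2$. If $X$ and $Y$ are determined by bounded sets at distance at least four, then
\begin{equation}\label{d_leib}
\partial(XY)=\E X\,\partial Y+\E Y\,\partial X,
\end{equation}
because each $\overline B_1(w)$ is at distance at least one from one of the sets. Now
$$\langle f_2,S_2T^2q\rangle=\sum_{i,j}\partial\iint k_{2i}(0,dy)\,k_{ij}(y,dz)\,f_j(z).$$
We split the integral into four regions. Since $k_{ij}(x,\cdot)$ has mass zero, it gives mass $O(e(x))$ to the complement of one or two balls of bounded radius.

The region $\abs{y}\le30$, $\abs{z}\le40$ is bounded, and it contributes $O(\ep^2\ep_\xi^2)$.

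By (\ref{d_leib}), the region $\abs{y}\le30$, $\abs{z}>40$ contributes
$$\langle f_2,f_j\rangle\,\E\int_{\abs{y}\le30}k_{2i}(0,dy)\,k_{ij}(y,\{\abs{z}>40\})=O(\ep^2\ep_\xi^2).$$

In the region $\abs{y}>30$, $\abs{z}>10$, put $Y(y)=\int_{\abs{z}>10}k_{ij}(y,dz)f_j(z)$. Separating $\abs{z-y}\le10$ from the rest, we see that $\E Y(y)$ is a constant of size $O(\ep\ep_\xi)$ and that $\partial Y(y)=O(\ep\ep_\xi^2)$. By (\ref{d_leib}) and (\ref{d_k}), the contribution is
$$\E Y\;\partial k_{2i}(0,\{\abs{y}>30\})+\int_{\abs{y}>30}\E k_{2i}(0,y)\,\partial Y(y)\,dy=O(\ep^2\ep_\xi^2).$$

In the region $\abs{y}>30$, $\abs{z}\le10$, apply (\ref{d_leib}) with $X=k_{2i}(0,y)f_j(z)$ and $Y=k_{ij}(y,z)$. By (\ref{d_k}), every term is $O(\ep^2\ep_\xi^2\abs{y}^{-3})$ except the leading part of $\E X\,\partial Y$ for $i=j=2$. After integration in $z$, that part equals $(\Sigma\xi\cdot D\Gamma(-y))(\Sigma\xi\cdot D\Gamma(y))$.

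Therefore $\langle f_2,S_2T^2q\rangle=-\lambda\abs{\Sigma\xi}^2+O(\ep^2\ep_\xi^2)$. Adding twice this to (\ref{d_var_1}) completes the proof.
\end{proof}

The cubic term in Proposition \ref{d_var} may exceed the quartic one, and we remove it by correcting $\Sigma$. Let $V=GS_2+S_1$. For linear $q=\xi\cdot x$ and for homogeneous quadratic $q$, respectively, define
$$Q(\xi)=\langle f_2,S_2\mathring Vq\rangle,\qquad\Lambda(q)=\E[\mathring S_2\mathring Vq(0)].$$
These expressions have the following meaning. In the first, $S_2$ may be replaced by $\mathring S_2$, since $\E S_2$ is a convolution of mass zero. For compactly supported $\Theta$, each of $\langle f_2,\mathring S_2\Theta f_j\rangle$ and $\E[\mathring S_2\Theta\mathring S_jq(0)]$ is the integral against $\Theta$ of a bounded function. By (\ref{d_leib}) and independence, this function is supported in a fixed ball. Its Lebesgue integral is zero: if $\Theta$ is the indicator of a large ball, then on $\overline B_1$ the field $\Theta\mathring S_jq$ is a random constant plus a centered term determined by distant coefficients. So the expressions extend to locally finite $\Theta$, and they do not change when a constant density is added to $\Theta$. In particular they are consistent with the scaling of $G$, and $\abs{Q}\le C\ep^3$, $\abs{\Lambda}\le C\ep^2$. We set
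$$\xi\cdot\hat\Sigma\xi=\xi\cdot\Sigma\xi+2Q(\xi),\qquad g=\tr\hat\Sigma.$$

\begin{prop}\label{d_main}
Assume (\ref{critical}). For a constant $C_1$, the new representation has size $\max\{C_1g_+^{1/2},N^{-\gamma}\ep\}$. Moreover,
\begin{equation}\label{d_J}
\abs{J-I}\le C(\abs{\Lambda}+\ep^2/\ell),\qquad\abs{\Lambda'}\le C\ep^2/\ell,
\end{equation}
and, for every unit vector $\xi$,
\begin{equation}\label{d_flow}
\big|\xi\cdot\big(\hat\Sigma'-\hat\Sigma-\lambda(g\hat\Sigma-3\hat\Sigma^2)\big)\xi\big|\le C\ep^2\big(\sqrt\lambda\,\ep_\xi^2+\abs{J-I}+\ep^2/\ell\big).
\end{equation}
\end{prop}

\begin{proof}
The size is given by Proposition \ref{d_lin}, since $\abs{\Sigma}\le g+C\ep^3$. Put $U=T_2/N=KS_2-\cL_0KS_1$. From $\Gamma=G-KG$ we get
\begin{equation}\label{d_V}
GU+T=V,\qquad T=V-KV.
\end{equation}

Let $q$ be a homogeneous quadratic of unit norm. The function $\E Tq$ is constant, $\E UKq=O(\ep^4)$, and the functions $\E[S_jTq]$ are affine. Since $K$ fixes affine functions, we have, up to errors $N^{O(1)}\ep^{5/2}$,
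$$\tfrac12\tr(\bar aD^2q)=\E[UTq(0)]=\E[\mathring S_2\mathring Tq(0)]=\Lambda(q)-\E[\mathring S_2K\mathring Vq(0)].$$
Keeping only the first order terms $T_iK$ of the new kernels and using (\ref{d_V}), we have in the same way
$$\Lambda'(q)=\E[\mathring UK\mathring Vq(0)]=\E[\mathring S_2K\mathring Vq(0)].$$
The last quantity is $O(\ep^2/\ell)$, because $KG$ and $K$ are within $C/\ell$ of constants on a fixed ball. With Proposition \ref{p_center} and the bound on $\bar\beta$, this proves (\ref{d_J}).

Now let $q=\xi\cdot x$. The quantity $\tilde Q(\xi)$ is trilinear in the centered parts of the kernels $\tilde S_i$, which equal $T_iK+T_iTK$ up to $N^{O(1)}\ep^3$. By (\ref{d_V}), its term of order three is
$$\langle Uq,UK\mathring Vq\rangle=\langle f_2,S_2K\mathring Vq\rangle=Q(\xi)-\langle f_2,S_2Tq\rangle.$$
In a term of order four, the middle kernel has density $T_2h_w$ or $T_2Th_w$. Such a term is thus an integral, with bounded total weight, of expectations of products of three centered variables. Two of the variables have the form $T_ih(x)$ and one has the form $T_iTh(x)$, and in two of the three $h=q/\ell$. By (\ref{conc}), the centered $T_ih(x)$ has $L^4$ norm at most $C\ep$, and at most $C\ep_\xi$ if $h=q/\ell$. By Proposition \ref{d_quad} and H\"older's inequality, the term is $O(\sqrt\lambda\ep^2\ep_\xi^2)$. All other terms are $O(N^{O(1)}\ep^5)$.

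Adding $2\tilde Q(\xi)$ to the formula of Proposition \ref{d_var}, the terms $\langle f_2,S_2Tq\rangle$ cancel. The deterministic kernel added in Proposition \ref{p_center} affects neither $\tilde\Sigma$ nor $\tilde Q$, and the map $J$ changes them by $O(\ep^2\abs{J-I})$. This proves (\ref{d_flow}).
\end{proof}

\section{The Three Large-Scale Regimes}

Starting from a representation of small size $\ep_0$, we iterate the change of scale. Quantities at level $n$ carry the index $n$. We put $r_0=1$, $\Phi_0=I$ and
$$r_{n+1}=\ell_nr_n,\qquad\Phi_{n+1}=\Phi_nM_nJ_n,$$
so that the variables at level $n$ are $\Phi_n^{-1}x$. By Propositions \ref{r_main} and \ref{d_main}, we may take
$$\ep_{n+1}=\begin{cases}\ep_n^{1+\sigma}&\text{if }d\ge3\text{ or }\abs{\beta_n}\ge N_n^{-1/4},\\ \max\{C_1(g_n)_+^{1/2},\ep_n^{1+\sigma}\}&\text{if }d=2\text{ and }\abs{\beta_n}\le\ep_n^{3/2},\\ \ep_n^{1-\sigma}&\text{otherwise.}\end{cases}$$
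All of these sequences are deterministic. From here on, constants in statements about large $n$ may depend on the law.

\begin{prop}\label{t_main}
If $\ep_0$ is smaller than a constant depending only on $d$, the iteration continues indefinitely and one of the following holds.
\begin{enumerate}
\item[(I)] For all $n$, $\abs{\beta_n}\le\ep_n^{3/2}$ and $\ep_{n+1}=\ep_n^{1+\sigma}$.
\item[(II)] For large $n$, $\abs{\beta_n}\ge1/3$ and $\ep_{n+1}=\ep_n^{1+\sigma}$.
\item[(III)] We have $d=2$ and $\abs{\beta_n}\le\ep_n^{3/2}$ for all $n$. For large $n$, $\ep_n$ is decreasing and
$$\ep_n^2\asymp g_n\asymp\frac1{\log r_n},\qquad\sum_{m\ge n}\ep_m^{20}\le\ep_n^{10},\qquad\Phi_n=r_n\Phi_\infty(I+O(g_n^\sigma)),$$
with $\Phi_\infty$ invertible. Moreover, $\ep_{n+1}/\ep_n\to1$ and, for some unit vector $v$, either
$$\mathrm{(a)}\quad\Sigma_n=\frac{\pi I+o(1)}{\log r_n}\qquad\text{or}\qquad\mathrm{(b)}\quad\Sigma_n=g_n\big(v\otimes v+O(g_n^{\sigma/2})\big).$$
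\end{enumerate}
\end{prop}

\begin{proof}
Let $d=2$, and consider the initial levels at which $\abs{\beta_n}\le\ep_n^{3/2}$. The trace of (\ref{d_flow}) gives
\begin{equation}\label{t_tr}
g_{n+1}-g_n=\lambda_n\big((\tr\Sigma_n)^2-3\tr\Sigma_n^2\big)+O(\sqrt{\lambda_n}\,\ep_n^4).
\end{equation}
The bracket lies between $-2(\tr\Sigma_n)^2$ and $-\frac12(\tr\Sigma_n)^2$. Suppose that at some level
\begin{equation}\label{t_lock}
C_1(g_n)_+^{1/2}\ge\ep_n^{1+\sigma}.
\end{equation}
Then $g_{n+1}/g_n\in[1/2,2]$ and $\ep_{n+1}=C_1g_n^{1/2}$, so (\ref{t_lock}) holds at the next level, and $\ep_{n+1}^2\asymp g_{n+1}$. Since $\lambda_n$ is large, from the next level on we have
\begin{equation}\label{t_dec}
-3\lambda_ng_n^2\le g_{n+1}-g_n\le-\tfrac13\lambda_ng_n^2.
\end{equation}
Thus, in every dimension, $\ep_n\le C\ep_0$ up to and including the first level at which $\abs{\beta_n}>\ep_n^{3/2}$.

If $\abs{\beta_n}>\ep_n^{3/2}$, then (\ref{geom}) and Proposition \ref{r_main} give $\abs{\beta_{n+1}}\ge\frac13\min\{1,\ell_n\abs{\beta_n}\}$. As long as $\abs{\beta_n}<N_n^{-1/4}$, this is at least $N_n^{1/5}\abs{\beta_n}$, whereas $\ep_{n+1}\le N_n^\gamma\ep_n$. So the inequality $\abs{\beta_n}>\ep_n^{3/2}$ persists and $\ep_n\abs{\beta_n}^{-1/2}$ decreases, which keeps $\ep_n\le C\ep_0^{1/4}$. After finitely many steps $\abs{\beta_n}\ge N_n^{-1/4}$, and (II) follows.

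Suppose now that $\abs{\beta_n}\le\ep_n^{3/2}$ for all $n$ and that (I) fails. Then $d=2$ and (\ref{t_dec}) holds for large $n$. Hence $1/g_{n+1}-1/g_n\asymp\log\ell_n$, so $g_n\asymp1/\log r_n$. Also, for $s>0$,
\begin{equation}\label{t_sum}
\sum_m\lambda_mg_m=\infty,\qquad\sum_{m\ge n}\lambda_mg_m^{1+s}\le C_sg_n^s.
\end{equation}
Applying (\ref{d_J}) at two consecutive levels gives $\abs{J_n-I}\le C\ep_n^2/\ell_n$. So $M_nJ_n=\ell_n(I+O(g_n^{1+\sigma}))$, and the assertion on $\Phi_n$ follows from (\ref{t_sum}).

It remains to prove the dichotomy. By Proposition \ref{d_lin} and (\ref{d_flow}), for large $n$,
$$\hat\Sigma_{n+1}=\hat\Sigma_n+\lambda_n(g_n\hat\Sigma_n-3\hat\Sigma_n^2)+\mathcal E_n,\qquad\pm\mathcal E_n\le C\sqrt{\lambda_n}\,g_n(\hat\Sigma_n+g_n^{1+\sigma}I).$$
Let $c_n^+\ge c_n^-\ge-Cg_n^{3/2}$ be the eigenvalues of $\hat\Sigma_n$, and let $t_n=c_n^-/c_n^+$. If $t_n\ge g_n^\sigma$, the monotonicity of eigenvalues gives
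$$t_{n+1}=t_n\big(1+3\lambda_nc_n^+(1-t_n)+O(\sqrt{\lambda_n}\,g_n)\big).$$
So $t_n$ increases unless it is within $C\lambda_n^{-1/2}$ of one. If $t_n\ge g_n^\sigma$ for one large $n$, this inequality therefore persists, and $t_n\to1$ by (\ref{t_sum}). Then (\ref{t_tr}) gives $1/g_{n+1}-1/g_n\sim\lambda_n/2$, which is (a).

Otherwise $\abs{c_n^-}\le Cg_n^{1+\sigma}$ for all large $n$. In the eigenbasis of $\hat\Sigma_n$, the off-diagonal entry of $\mathcal E_n$ is then $O(\sqrt{\lambda_n}g_n^{2+\sigma/2})$. The gap between the eigenvalues is comparable to $g_n$, so the eigenvectors turn by $O(\sqrt{\lambda_n}g_n^{1+\sigma/2})$ in one step. Now (\ref{t_sum}) gives (b).
\end{proof}

\section{A Liouville Property for Strictly Sub-linear Solutions}

We keep the sequence of representations from Section 5. Say that $x$ is \emph{$n$-good} if, for every $m\ge n$,
$$e_m\le N_m^\gamma\ep_m\quad\text{on }B_{N_m^6}(\Phi_m^{-1}x).$$
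By (\ref{constants}) and Markov's inequality, the condition at level $m$ fails with probability at most $CN_m^{6d-\gamma p}\le\ep_m^{20}$. In all three regimes, for large $n$, a given point is therefore $n$-good with probability at least $1-\ep_n^{10}$. Almost surely the origin is $n$-good for some $n$.

For an entire solution $u$, define
$$u_n=r_n^{-1}u\circ\Phi_n,\qquad\xi_n=D\varphi_nu_n(0),\qquad X_n=\osc_{B_1}(u_n-\xi_n\cdot x),\qquad\rho_n=N_n^2\ep_n.$$
Note that $\abs{\xi_n}+X_n\asymp\osc_{B_1}u_n$. If $u$ is not constant, this is positive for large $n$.

\begin{prop}\label{s_step}
If the origin is $n$-good then, with $\tilde\xi=\ell_nM_n^{-1}J_n^{-1}\xi_{n+1}$,
$$\abs{\xi_n-\tilde\xi}+X_n\le C\ell_n^{-1}X_{n+1}+\tfrac12\rho_n\abs{\xi_{n+1}}.$$
\end{prop}

\begin{proof}
We drop the index $n$ from the operators. The function $w=u_n-\tilde\xi\cdot x$ has oscillation at most $\ell X_{n+1}$ on $E/2$. Since $\varphi_{n+1}$ is $K$ written in the next variables, $DKw(0)=0$. Also $\abs{D^2Kw}\le CX_{n+1}/\ell$ on $B_1$. On the same ball,
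$$\abs{u_n-Ku_n}=\abs{Tu_n}\le CN^{1+\gamma}\ep_n\,\ell\,(\abs{\xi_{n+1}}+X_{n+1}).$$
These estimates bound $\osc_{B_1}w$, and $\abs{\xi_n-\tilde\xi}+X_n\le C\osc_{B_1}w$.
\end{proof}

\subsection{The Regimes (I) and (II)}

\begin{prop}\label{s_fast}
In the regimes (I) and (II), almost surely every strictly sub-linear solution is constant.
\end{prop}

\begin{proof}
Suppose that the origin is $n$-good for some $n$, and that $u$ is strictly sub-linear and not constant. Since $M_n\ge\ell_nI$, Proposition \ref{s_step} gives $\abs{\xi_n}+X_n\le(1+\rho_n)(\abs{\xi_{n+1}}+X_{n+1})$ for large $n$. The $\rho_n$ are summable, so
\begin{equation}\label{s_low}
o_n:=\osc_{B_1}u_n\ge c>0\quad\text{for large }n.
\end{equation}
In regime (I) we have $\abs{\Phi_n}\le Cr_n$, and (\ref{s_low}) contradicts sub-linearity.

In regime (II) we only have $\abs{\Phi_n}\le Cr_n^2$, and we must find a short section of the ellipsoid $\Phi_nB_1$. Let $v_n=\beta_n/\abs{\beta_n}$, so that $\abs{v_{n+1}-v_n}+\abs{J_n-I}\le\rho_n$. For $x\in\R^d$ write $\Phi_n^{-1}x=s_nv_n+y_n$ with $y_n\perp v_n$. The matrix $M_n$ multiplies $v_n^\perp$ by $\ell_n$, and multiplies $v_n$ by at least $\ell_n^2/3$. Hence, for $n\ge n_0$ large,
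$$\abs{s_{n+1}}>\abs{y_{n+1}}\ \Rightarrow\ \abs{s_n}>\abs{y_n},\qquad\abs{s_{n+1}}\le\abs{y_{n+1}}\ \Rightarrow\ \abs{y_n}\le\ell_n(1+C\rho_n)\abs{y_{n+1}}.$$
On the hyperplane $H=\{s_{n_0}=0\}$ it follows that, for all $n\ge n_0$,
\begin{equation}\label{s_cone}
\abs{s_n}\le\abs{y_n}\quad\text{and}\quad\abs{x}\le Cr_n\abs{\Phi_n^{-1}x}.
\end{equation}

Since $o_n\le Cr_n$, there are infinitely many $n$ with $o_{n+1}\le N_no_n$. For these $n$, the solution $w=(u_n-u_n(0))/o_n$ has oscillation at most $\ell^3$ on $E/2$. By (\ref{r_id}), on $B_1$,
$$\abs{w-Kw}+\abs{\cL_{\beta_n}Kw}\le N^{O(1)}\ep_n,\qquad\abs{D^4Kw}\le C/\ell.$$
Along a subsequence, $w$ therefore converges uniformly on $B_1$ to a non-constant polynomial $P$ with $\cL_\beta P=0$, where $\beta=\lim\beta_n\neq0$. We may also assume that $\Phi_n^{-1}H$ converges to a hyperplane $H_\infty$, which is transversal to $\beta$ by (\ref{s_cone}). The homogeneous part of $P$ of highest degree is annihilated by $\beta\cdot D$, so it does not vanish identically on $H_\infty$. Hence neither does $P$. By (\ref{s_low}) and (\ref{s_cone}), there are points with $\abs{x_n}\le Cr_n$ and $\abs{u(x_n)-u(0)}\ge cr_n$. This is again a contradiction.
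\end{proof}

\subsection{The Regime (III)}

Here the $\rho_n$ are not summable. We show instead that the gradient of a solution, seen from a typical point, moves with the scale like a time-changed planar Brownian motion. We change the original variables so that $\Phi_\infty=I$, and we call a solution \emph{admissible} if it is entire, non-constant and $O(\abs{x}^{3/2})$.

\begin{prop}\label{s_flat}
Assume (III). If $n$ is large and the origin is $n$-good, then every admissible solution has $\xi_n\neq0$ and $X_n\le4\rho_n\abs{\xi_n}$.
\end{prop}

\begin{proof}
For $m\ge n$, Proposition \ref{s_step} gives
$$\abs{\xi_m-\xi_{m+1}}+X_m\le C\ell_m^{-1}X_{m+1}+\rho_m\abs{\xi_{m+1}}.$$
If $X_m>\abs{\xi_m}$ for all large $m$, then $X_{m+1}\ge c\ell_mX_m$, and so $X_m\ge r_m^{1-o(1)}$. This contradicts $X_m\le Cr_m^{1/2}$. Thus $X_m\le\abs{\xi_m}\neq0$ for infinitely many $m$. Whenever this holds at level $m+1$, we have $\abs{\xi_m}\ge\abs{\xi_{m+1}}/2$ and $X_m/\abs{\xi_m}\le\frac12X_{m+1}/\abs{\xi_{m+1}}+2\rho_m$. We iterate down to level $n$, using that $\rho_m$ decreases.
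\end{proof}

Fix a smooth radial probability density $\psi$ supported in $B_1$, and let $\psi_r=r^{-2}\psi(\cdot/r)$. For an integer $j$ let
$$\Xi_j(x)=D(\psi_{2^j}u)(x),$$
and define $n(j)$ by $r_{n(j)+1}\le2^j<r_{n(j)+2}$. Then $\ep_{n(j)}^2\asymp1/j$. For $R=2^m$, let
$$\Av[F]=\E\int\psi_R(x)F(x)\,dx.$$

\begin{prop}\label{s_ito}
Assume (III), and let $u$ be an admissible solution depending measurably on $\omega$. Let $f$ satisfy $\abs{\xi}^k\abs{D^kf(\xi)}\le1$ on $\R^2\setminus\{0\}$ for $0\le k\le3$, and set $f(0)=\Delta f(0)=0$. For large $j<m$,
$$\Big|\Av\Big[f(\Xi_j)-f(\Xi_{j+1})-\frac{\log2}{2\pi}\,(\Xi_{j+1}\cdot\Sigma_{n(j)}\Xi_{j+1})\,\Delta f(\Xi_{j+1})\Big]\Big|\le C\big(j^{-1-\sigma}+j^{-1/4}2^{j-m}\big).$$
\end{prop}

\begin{proof}
We drop the index $n=n(j)$ and measure lengths in units of $r_n$. The length $2^j$ becomes $r\in[\ell,C\ell^2]$. The variables at level $n$ differ from the present ones by a linear map $I+O(\ep^{2\sigma})$, and we transport the representation by this map. Its identities remain exact, and the only effect below is an error $O(\ep^{2+2\sigma})$ in (\ref{s_cov}).

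Let $(\chi_z)$, $z\in\ell^{11}\mathbb Z^2$, be a smooth partition of unity on the scale $\ell^{11}$, with $\chi_z$ supported in the cell $B_{\ell^{11}}(z)$. Let $\chi_*$ be the sum of the $\chi_z$ over the $n$-good points $z$. Inserting $\chi_*$ in the average costs $O(\ep^{10})$.

Fix an $n$-good $z$. Proposition \ref{s_flat}, at level $n+12$ and centered at $z$, gives $\xi\neq0$ with
\begin{equation}\label{s_ito_1}
\osc_{B_{2\ell^{11}}(z)}(u-\xi\cdot x)\le C\ell^{16}\ep\abs{\xi}.
\end{equation}
Let $K^\sharp$ and $\Gamma^\sharp$ be the operators $K$ and $\Gamma$ with $\ell$ replaced by $\ell^{10}$. By (\ref{r_id}) and (\ref{s_ito_1}), on the cell and its $2r$-neighborhood,
\begin{equation}\label{s_ito_2}
u=K^\sharp u+\Gamma^\sharp(\xi\cdot\mu)+O(N^\gamma\ep\abs{\xi}),\qquad\abs{D^2K^\sharp u}\le C\ell^{-4}\ep\abs{\xi}.
\end{equation}
As in Section 4, we may take $\beta=0$ in $\Gamma^\sharp$. Put
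$$\bar\psi=\tfrac12(\psi_r+\psi_{2r}),\qquad\phi=(\psi_r-\psi_{2r})u,\qquad\bar\Xi=D\bar\psi u.$$
On the cell, $\Xi_j$ and $\Xi_{j+1}$ are within $N^{O(1)}\ep\abs{\xi}$ of $\xi$, and $\abs{\phi}\le N^{O(1)}\ep\abs{\xi}$. By the midpoint rule,
$$f(\Xi_j)-f(\Xi_{j+1})=Df(\bar\Xi)\cdot D\phi+O(N^{O(1)}\ep^3).$$
We integrate this by parts against $\chi_*\psi_R$. The derivative of $\chi_*$ is supported in the cells of points that are not good, so it costs $O(\ep^{10})$. The derivative of $\psi_R$ costs $N^{O(1)}\ep/R$. Hence
\begin{equation}\label{s_ito_3}
\Av[f(\Xi_j)-f(\Xi_{j+1})]=-\Av\big[\chi_*\,\phi\,\tr(D^2f(\bar\Xi)D\bar\Xi)\big]+O\big(\ep^{5/2}+\ep^{1/2}r/R\big).
\end{equation}

Let $\Psi_1=r^{-1}(\psi_r-\psi_{2r})\Gamma^\sharp$ and $\Psi_2=rD^2\bar\psi\,\Gamma^\sharp$. By (\ref{s_ito_2}), on the cell,
$$\phi/r=\Psi_1(\xi\cdot\mu)+O(\ell^{-1/2}\ep\abs{\xi}),\qquad rD\bar\Xi=\Psi_2(\xi\cdot\mu)+O(\ell^{-1/2}\ep\abs{\xi}).$$
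Since $\psi_r-\psi_{2r}$ is even and has mass zero, $\abs{D^k\Psi_i(x)}\le Cr(r+\abs{x})^{-2-k}$ for $k=0,1$. By (\ref{conc}), the stationary fields $\Psi_i\mu$ have $L^4$ norm at most $C\ep$. Replacing $\Gamma^\sharp$ by $G$ changes $\Psi_i$ by $O(r\ell^{-10})$ in $L^2(\R^2)$. By radial symmetry and $\Delta G=-2\delta_0$,
$$\int\big((\psi_r-\psi_{2r})G\big)\,D^2\bar\psi G=-\frac I2\int\big((\psi_r-\psi_{2r})G\big)(\psi_r+\psi_{2r})=-\frac{\log2}{2\pi}I.$$
Therefore, for every deterministic unit vector $\xi$,
\begin{equation}\label{s_cov}
\E\big[\Psi_1(\xi\cdot\mu)\,\Psi_2(\xi\cdot\mu)\big]=-\frac{\log2}{2\pi}(\xi\cdot\Sigma\xi)\,I+O(\ep^{2+2\sigma}).
\end{equation}

In (\ref{s_ito_3}) we now replace, cell by cell, $D^2f(\bar\Xi)$ by $D^2f(\xi)$ and $\psi_R$ by $\psi_R(z)$. The errors are of the size already present. The tensor field $\Psi_1\mu\otimes\Psi_2\mu$ has range of dependence at most $\ell^{10}$. Its average against $\chi_z$ thus differs from its mean by $O(\ep^2/\ell)$ in $L^2(\Omega)$. This estimate does not involve the vector $\xi$ of the cell, so we may use (\ref{s_cov}) although that vector is random. Finally we restore $\psi_R$, replace $\xi$ by $\Xi_{j+1}$, and remove $\chi_*$. The total error is $O(\ep^{2+2\sigma}+\ep^{1/2}r/R)$, which is the claim.
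\end{proof}

\begin{prop}\label{s_slow}
In the regime (III), almost surely every strictly sub-linear solution is constant. In case (a), so is every solution with the growth allowed in Theorem \ref{i_plane}.
\end{prop}

\begin{proof}
Let $k\ge0$ be an integer in case (a), and let $k=0$ in case (b). Put $a(R)=k\sqrt{\log\log R}$, and let $\mathcal S$ be the space of entire solutions which are $o(\abs{x}e^{a(\abs{x})})$. The event that $\mathcal S$ contains a non-constant function is translation invariant. Suppose, for a contradiction, that it has probability one. By von Neumann's selection theorem, we can choose such a function $u$ measurably. Given $R=2^m$, divide $u$ by $\abs{\Xi_m(0)}$ when this is not zero, and put $Z_j=\log\abs{\Xi_j}$. By Proposition \ref{s_flat} at level $n(m)+3$, $\sup_{B_R}\abs{Z_m}\to0$ in probability as $m\to\infty$.

Fix a large integer $i$. If the origin is $n(i)$-good, Proposition \ref{s_flat} shows in the same way that $\Xi_i(0)\neq0$ for every non-constant element of $\mathcal S$. Hence $\mathcal S/\R$ has dimension at most two, and $\abs{\Xi_i(0)}$ is a norm on it. For each element of $\mathcal S$ we have $\abs{\Xi_m(0)}=o(e^{a(R)})$. So $\abs{\Xi_i(0)}e^{a(R)}/\abs{\Xi_m(0)}\to\infty$, uniformly over the non-constant elements of $\mathcal S$. This statement does not depend on the selection of $u$, and by stationarity it transfers to any base point. Thus, for every $h\in\R$,
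\begin{equation}\label{s_big}
\liminf_{m\to\infty}\Av\big[{\bf1}\{Z_i\ge h-a(R)\}\big]\ge1-1/i.
\end{equation}

For $\abs{s}\le1$, apply Proposition \ref{s_ito} to a fixed multiple of $f(\xi)=\abs{\xi}^{\mathrm{i}s}$, for which $\Delta f=-s^2f/\abs{\xi}^2$. Let $V_j=\frac{\log2}{2\pi}\,\Xi_{j+1}\cdot\Sigma_{n(j)}\Xi_{j+1}/\abs{\Xi_{j+1}}^2$. Functions of $\Xi_j$ are taken to be zero where it vanishes. We obtain
\begin{equation}\label{s_char}
\sum_{j=i}^{m-1}\Big|\Av\big[e^{\mathrm{i}sZ_j}-(1-s^2V_j)e^{\mathrm{i}sZ_{j+1}}\big]\Big|\le Ci^{-\sigma}.
\end{equation}

In case (a), $V_j=(1+o(1))/(2j)$ wherever $\Xi_{j+1}\neq0$. Taking $s=t/\sqrt{\log m}$ in (\ref{s_char}) gives, locally uniformly in $t$,
$$\limsup_{m\to\infty}\Big|\Av\big[e^{\mathrm{i}tZ_i/\sqrt{\log m}}\big]-e^{-t^2/2}\Big|\le Ci^{-\sigma}.$$
Let $i\to\infty$, with $m=m(i)$ growing sufficiently fast. Then the law of $Z_i/\sqrt{\log m}$ under $\Av$ converges to a standard Gaussian. But by (\ref{s_big}) this variable is at least $-k$ with probability tending to one, a contradiction.

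In case (b), we claim that $\sum_{j=i}^{m-1}\Av[V_j]\le C$. Let $\vartheta$ be the angle from $v$ to $\xi$. Let $f_j(\vartheta)$ be the $\pi$-periodic extension of $\vartheta^2$ from $[-\pi/2,\pi/2]$, mollified on the scale $j^{-\sigma/4}$. Then
$$\norm{f_j''}_\infty\le Cj^{\sigma/4},\qquad\norm{f_j}_{C^3}\le Cj^{\sigma/2},\qquad\norm{f_j-f_{j+1}}_\infty\le Cj^{-1-\sigma/4}.$$
Also $f_j''=2$ unless $\cos^2\vartheta\le Cj^{-\sigma/2}$, and in that case (b) gives $V_j\le Cj^{-1-\sigma/2}$. Hence $V_jf_j''(\Xi_{j+1})\ge2V_j-Cj^{-1-\sigma/4}$. Since $\Delta f_j=f_j''/\abs{\xi}^2$, Proposition \ref{s_ito} gives
$$2\Av[V_j]\le\Av[f_j(\Xi_j)-f_{j+1}(\Xi_{j+1})]+Cj^{-1-\sigma/4}+C2^{j-m}.$$
Summing over $j$ proves the claim. Now (\ref{s_char}) yields
$$\big|\Av[e^{\mathrm{i}sZ_i}]-1\big|\le Cs^2+Ci^{-\sigma}+o(1)\quad\text{as }m\to\infty.$$
On the other hand, by (\ref{s_big}) with $a=0$, the average of $\Av[e^{\mathrm{i}sZ_i}]$ over $\abs{s}\le s_0$ has modulus at most $1/i+o(1)$. For $s_0$ small and $i$ large, this is a contradiction.
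\end{proof}

\subsection{The Proofs of the Theorems}

\begin{proof}[Proof of Theorem \ref{i_crit}]
Combine Propositions \ref{p_start}, \ref{t_main}, \ref{s_fast} and \ref{s_slow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{i_plane}]
After a dilation the range is one. Take the kernels in the proof of Proposition \ref{p_start} with $\beta=0$. For a solution $\abs{u}\le1$ in $B_{1/2}(x)$, we have $\tilde S_1u=-\Gamma_0(b\cdot Du)$ and $\tilde S_2u=-K_0(b\cdot Du)$ at $x$. The interior gradient estimate therefore gives a representation of size $\ep_0=C\eta$. If $u$ has boundary values $\xi\cdot y$, then $Du=\xi+O(\eta)$ in $B_{1/4}(x)$. Hence $\mu=-\eta K_0b_0+O(\eta^2)$ and $g_0\ge c\eta^2$, so that (\ref{t_lock}) holds at level zero for small $\eta$. Every step of the construction commutes with the symmetries of the square. Thus $\beta_n=0$ and $\Sigma_n$ is scalar for all $n$. We are in case (a) of regime (III), and Proposition \ref{s_slow} applies.
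\end{proof}

\begin{proof}[Proof of Theorem \ref{i_main}]
Let $d\ge2$. We verify $\mathrm H(\ep_*)$ with $\beta=0$, using the homogenization of the equation without drift. There is a constant matrix $\nu^{-1}I\le\overline A\le\nu I$ with the following property \cite{PV}. For a ball and Lipschitz boundary data, the solution of $\tr(A(rx)D^2u)=0$ converges uniformly, in probability as $r\to\infty$, to the solution of $\tr(\overline AD^2u)=0$. By Armstrong and Smart \cite[Theorem 1.2]{AS}, the rate depends only on $d$, $\nu$, $R_0$, the ball and the Lipschitz norm of the data.

Change variables so that $\overline A=I$, and dilate by a large factor $r$. The range is then at most one and the drift is at most $Cr\eta$, which we assume is at most one. Let $\abs{u}\le1$ be a solution in $B_{1/4}$. By the H\"older estimate of Krylov and Safonov \cite{KS}, $u$ is within $\ep_*/3$ on $\partial B_{1/5}$ of one of finitely many smooth functions $\abs{f}\le1$, which depend only on $d$ and $\nu$. Let $u_f$, $u_f^0$ and $h_f$ have boundary values $f$ and solve, in $B_{1/5}$, the full equation, the equation without drift, and Laplace's equation. Then $\abs{u-u_f}\le\ep_*/3$. For $r=r(d,\nu,R_0)$ large, with probability at least $1-\ep_*$ we have $\abs{u_f^0-h_f}\le\ep_*/3$ for all of these $f$. By Girsanov's theorem, the law of the diffusion without drift, stopped on $\partial B_{1/5}$, has entropy at most $Cr^2\eta^2$ relative to the law with drift. Pinsker's inequality gives $\abs{u_f-u_f^0}\le Cr\eta$, which is at most $\ep_*/3$ for small $\eta$. So $\mathrm H(\ep_*)$ holds, and Theorem \ref{i_crit} applies.

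Let $d=1$. Every solution has $u'=cw$, where $w(x)=\exp\int_0^x2b/A$. By stationarity,
$$\E\Big[\frac{2R}{\int_{-2R}^{2R}w}\Big]=\E\int_{-R}^R\frac{w(x)}{\int_{x-2R}^{x+2R}w}\,dx\le1.$$
By Fatou's lemma, $\limsup_{R\to\infty}R^{-1}\int_{-2R}^{2R}w>0$ almost surely. Hence a strictly sub-linear solution has $c=0$.
\end{proof}

\section{A Liouville Property for Bounded, Ancient Solutions}

The parabolic statement reduces to the elliptic one by a deterministic argument of the kind used for the zero-two law of Ornstein and Sucheston \cite{OS}.

\begin{proof}[Proof of Theorem \ref{i_ancient}]
Let $w$ be a bounded, ancient solution and fix $s>0$. Put $z(x,t)=w(x,t)-w(x,t-s)$ and $m=\sup z$. The function $m-z$ is a non-negative solution. The parabolic Harnack inequality \cite{KS} gives $(m-z)(x,t-s)\le C(m-z)(x,t)$, with $C$ independent of $(x,t)$. Hence, for every $k\ge1$,
$$2\sup\abs{w}\ge\sum_{j=0}^{k-1}z(x,t-js)\ge km-C_k\big(m-z(x,t)\big).$$
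Letting $z(x,t)\to m$ and then $k\to\infty$, we find $m\le0$. The same applies to $-w$, so $w$ does not depend on time. It is therefore a bounded solution of (\ref{i_eq}), and it is constant on the event of Theorem \ref{i_main} or \ref{i_crit}.
\end{proof}

\end{document}
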